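\documentclass[aps,pra,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Separability, time screw symmetry and dynamical Berry curvature in circularly shaken optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which two dimensional lattices acquire a time-dependent Berry curvature under circular shaking. The answer holds for every smooth periodic potential, every Bloch band and every lattice depth. If the potential is a sum of one dimensional potentials along two perpendicular axes, the curvature vanishes at all times and all shaking amplitudes. For any other potential, a circular pulse of any frequency changes the curvature at first order in the amplitude, and it does so in every open region of quasimomenta where the band is nondegenerate. The proof retains all bands and continues the response to large imaginary quasimomentum, where it is governed by a Hill operator. The square lattice for which Chen and Liu reported a dynamical Berry curvature is separable, so its exact curvature is zero. The phase shift that they derived from the time screw symmetry is instead realized, with nonzero amplitude, in every triangular and honeycomb lattice and in every nonseparable square lattice. We give this amplitude in closed form for shallow lattices, and we extend the criterion to the lowest band in higher dimensions.
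\end{abstract}


\maketitle

\section{introduction}
\label{sec:intro}

Shaking an optical lattice is a standard way to change the geometry of its Bloch bands~\cite{Eckardt17,Cooper19}, and the resulting Berry curvature has been probed in several driven lattices~\cite{Jotzu14,Flaschner16,Wintersperger20}. The driven states also move within each period, so their curvature depends on time. This motion is constrained by symmetries that combine a spatial rotation with a fractional translation of time~\cite{Alon98,Morimoto17,Xu18}. Chen and Liu~\cite{ChenLiu} applied such a time screw rotation to the circularly shaken square lattice. They found universal phase shifts in the orbital angular momentum, the polarization and the Berry curvature, and they reported numerically a weak curvature oscillating at the shaking frequency. More recently, Dabiri and Asgari derived sum rules and symmetry constraints for the time-dependent curvature~\cite{Dabiri26}, and Raj, Mitscherling and Trauzettel bounded the evolution of the Floquet quantum metric~\cite{Raj26}. These results restrict the dynamics of the band geometry. They do not say whether a curvature that is allowed by symmetry is actually present in a given potential. One obstruction is known: the Floquet states of a separable lattice factorize~\cite{Zhang14,Clark18}, and Zhang and Zhou added a nonseparable term to obtain topological bands~\cite{Zhang14}. To our knowledge, it has not been settled whether there are other obstructions.

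Here we prove that there are none. A circularly shaken lattice has a dynamical Berry curvature if and only if its potential is not separable along perpendicular axes, and the curvature then appears already at first order in the shaking amplitude. The lattice of Ref.~\cite{ChenLiu} falls on the separable side, which corrects the curvature reported there. That direction of the criterion is elementary. The main result is the converse, which assumes no symmetry, no weak or deep potential, and no truncation of the bands. It turns the phase shift of Ref.~\cite{ChenLiu} from a constraint into an effect that must occur in all nonseparable lattices with a three-, four- or sixfold axis. The proof uses complex quasimomenta, an idea of Thomas~\cite{Thomas73}, and the directional potentials known from inverse spectral theory~\cite{ERT84,KT90}. Separability has been recovered from spectral data for discrete operators~\cite{Liu22}. In the present problem it is recovered from the vanishing of a response function.

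The paper proceeds as follows. Section~\ref{sec:response} expresses the dynamical curvature through the response of the mean force. Section~\ref{sec:separable} treats separable lattices, and Sec.~\ref{sec:criterion} states the criterion. In Sec.~\ref{sec:screw} we combine it with the time screw symmetry and evaluate the curvature of shallow lattices. Section~\ref{sec:sum} contains a summary and the remaining questions. The proofs are completed in two appendices.

\section{Bloch-Floquet response}
\label{sec:response}

We set $\hbar=m=1$ and consider a real, smooth potential $V(\bm r)=\sum_{\bf G}V_{\bf G}e^{i{\bf G}\cdot\bm r}$ that is periodic on an arbitrary Bravais lattice. Shaking displaces it by $r_0\bm\rho(t)$, where $r_0$ is the amplitude. The cell-periodic wave function $u_{\bm k}(t)$ evolves under
\begin{equation}
\hat H_{\bm k}(t)=\tfrac12(\hat{\bm p}+\bm k)^2+V\big(\bm r-r_0\bm\rho(t)\big).
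\label{eq:H}
\end{equation}
We write $\hat H_{\bm k}$ for the unshaken operator and follow one of its bands, with energy $E(\bm k)$ and normalized eigenfunction $u_{0\bm k}$, in a region where it is nondegenerate.

Two protocols will be used. A \emph{pulse} is a smooth trajectory $\bm\rho(t)$ that vanishes outside a finite interval of positive times, with $u_{\bm k}(0)=u_{0\bm k}$. A circular pulse is
\begin{equation}
\bm\rho(t)=\chi(t)(\cos\omega t,\sin\omega t),
\label{eq:pulse}
\end{equation}
with a real envelope $\chi$. \emph{Steady} circular shaking is $\bm\rho(t)=\bm e_+e^{-i\omega t}+\text{c.c.}$, with $\bm e_+=(1,i)/2$ and $\omega>0$. Pulses are defined at every amplitude and frequency. They avoid the difficulty of following individual Floquet states when infinitely many levels are present~\cite{Hone97}.

The Berry connection and curvature are
\begin{equation}
\bm{\mathcal A}=i\langle u_{\bm k}(t)|\nabla_{\bm k}u_{\bm k}(t)\rangle,\qquad
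\mathcal B=\nabla_{\bm k}\times\bm{\mathcal A},
\end{equation}
where $\bm a\times\bm b=a_xb_y-a_yb_x$. The Schr\"odinger equation gives
$\partial_t\bm{\mathcal A}=-\langle u|\hat H\nabla_{\bm k}u\rangle+\langle u|\nabla_{\bm k}(\hat Hu)\rangle=\bm v$,
where $\bm v=\langle\hat{\bm p}+\bm k\rangle$ is the mean velocity. This is the momentum-resolved form of the known relation between polarization and current~\cite{Souza04}. Since $\partial_t\bm v$ is the mean force $\bm F=-\langle\nabla V(\bm r-r_0\bm\rho)\rangle$, we have the exact identities
\begin{equation}
\partial_t\mathcal B=\nabla_{\bm k}\times\bm v,\qquad
\partial_t^2\mathcal B=\nabla_{\bm k}\times\bm F.
\label{eq:faraday}
\end{equation}
The first shows that the change of the curvature can be read from the mean momenta in time-of-flight images, without a Hall deflection.

We now expand $\mathcal B=\mathcal B^{(0)}(\bm k)+r_0\mathcal B^{(1)}(\bm k,t)+O(r_0^2)$, and likewise $\bm F$ and $u$. For a pulse, let $\tilde f(z)=\int_0^\infty e^{izt}f(t)\,dt$ with $\text{Im}\,z>0$. Up to the factor $e^{-iEt}$, the first-order wave function is
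\begin{equation}
u^{(1)}(t)=i\int_0^t dt'\,e^{-i(\hat H_{\bm k}-E)(t-t')}\bm\rho(t')\cdot\nabla V\,u_{0\bm k}.
\end{equation}
Inserting it in the force gives $\tilde F^{(1)}_a=\sum_b\Phi_{ab}\tilde\rho_b$, where $a,b\in\{x,y\}$ and
\begin{eqnarray}
\Phi_{ab}(\bm k,z)&=&\text{Tr}\,\hat P\big[\partial_a\partial_bV-\partial_aV\,\hat R(z)\,\partial_bV\nonumber\\
&&\qquad-\,\partial_bV\,\hat R(-z)\,\partial_aV\big].
\label{eq:Phi}
\end{eqnarray}
Here $\hat P$ projects on $u_{0\bm k}$, $\hat R(z)=(\hat H_{\bm k}-E-z)^{-1}$, and the derivatives of $V$ act as multiplication operators. The function $\Phi_{ab}$ is meromorphic in $z$. It is closely related to the finite-frequency version of the Berry connection polarizability~\cite{Gao14}. Its curl
\begin{equation}
C_b(\bm k,z)=\partial_{k_x}\Phi_{yb}-\partial_{k_y}\Phi_{xb}
\label{eq:C}
\end{equation}
determines the curvature through Eq.~(\ref{eq:faraday}),
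\begin{equation}
\tilde{\mathcal B}^{(1)}(\bm k,z)=-z^{-2}\,\bm C(\bm k,z)\cdot\tilde{\bm\rho}(z).
\label{eq:Bpulse}
\end{equation}
For steady shaking we call $(\bm k,\omega)$ nonresonant if $E\pm\omega$ are not eigenvalues of $\hat H_{\bm k}$. The first-order Floquet state then contains only the harmonics $e^{\mp i\omega t}$, and the same calculation gives
\begin{eqnarray}
\mathcal B^{(1)}(\bm k,t)&=&\mathcal B_1(\bm k,\omega)e^{-i\omega t}+\text{c.c.},\nonumber\\
\mathcal B_1(\bm k,\omega)&=&-\omega^{-2}\,\bm C(\bm k,\omega)\cdot\bm e_+.
\label{eq:B1}
\end{eqnarray}
The dot products involve no complex conjugation.

\section{separable lattices}
\label{sec:separable}

We call $V$ \emph{separable} if, in some Cartesian coordinates,
\begin{equation}
V(\bm r)=W_1(x)+W_2(y).
\label{eq:sep}
\end{equation}
Equivalently, all ${\bf G}$ with $V_{\bf G}\neq0$ lie on two perpendicular lines through the origin. Two standing waves that cross at an oblique angle are not separable in this sense.

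For a separable potential we may take a rectangular cell, and the propagator of Eq.~(\ref{eq:H}) factorizes as $\hat U_x(k_x,t)\otimes\hat U_y(k_y,t)$~\cite{Zhang14,Clark18}. A nondegenerate static Bloch state is a product, so it evolves into a product of a function of $(x,k_x,t)$ and a function of $(y,k_y,t)$. Then $\mathcal A_x$ is independent of $k_y$ and $\mathcal A_y$ is independent of $k_x$, which gives
\begin{equation}
\mathcal B(\bm k,t)=0
\label{eq:zero}
\end{equation}
for all trajectories, amplitudes and times.

The same holds for any smooth band of Floquet states with nondegenerate quasifrequency. Indeed, the one-period operators $\hat U_x\otimes1$ and $1\otimes\hat U_y$ commute with their product, so such a state is a product of nondegenerate eigenvectors of $\hat U_x(k_x)$ and $\hat U_y(k_y)$. The eigenvalue of the first factor depends continuously on $k_y$ and lies in a countable set that is independent of $k_y$. It is therefore constant, and the first factor is independent of $k_y$ up to a phase. The second factor is treated in the same way.

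The model of Ref.~\cite{ChenLiu} is $V=-U(\cos qx+\cos qy)$, with shaking phase $\theta_s=qr_0$. It obeys Eq.~(\ref{eq:zero}). So does the version in which the temporal harmonics of the potential are cut off at first order, because each harmonic is still of the form (\ref{eq:sep}). The nonzero curvature reported in Figs.~4(a)--4(d) of that work is thus not a property of the model. The phase shifts found there for the polarization and the orbital angular momentum are not affected by Eq.~(\ref{eq:zero}).

A cutoff of the basis that breaks the product structure can produce such a signal. Let $|s\rangle$ and $|p\rangle$ be the two lowest one dimensional Bloch functions, in a gauge where their intraband connections vanish and $\xi(k)=i\langle s|\partial_kp\rangle$ is real. Consider the near-resonant product state
\begin{equation}
\big(|s\rangle+c(k_x)e^{-i\omega t}|p\rangle\big)\otimes\big(|s\rangle+ic(k_y)e^{-i\omega t}|p\rangle\big),
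\end{equation}
with $c(k)$ real and of order $r_0$. Deleting its two-photon component $|p\rangle\otimes|p\rangle$ and normalizing gives $\mathcal A_x=2\xi(k_x)c(k_x)\cos(\omega t)/\mathcal N$ and $\mathcal A_y=2\xi(k_y)c(k_y)\sin(\omega t)/\mathcal N$, where $\mathcal N=1+c(k_x)^2+c(k_y)^2$. The curl no longer vanishes:
\begin{eqnarray}
\mathcal B_\text{cut}&=&\frac{4c(k_x)c(k_y)}{\mathcal N^2}\big[\xi(k_x)c'(k_y)\cos\omega t\nonumber\\
&&\qquad\qquad\quad-\,\xi(k_y)c'(k_x)\sin\omega t\big].
\end{eqnarray}
This spurious curvature is of third order in $r_0$, oscillates at $\pm\omega$, and has no static part, much like the reported one. We have not repeated the computation of Ref.~\cite{ChenLiu} and do not claim that this is the cutoff used there.

\section{dynamical Berry curvature}
\label{sec:criterion}

We now state the main result. Take any band of a real, smooth periodic potential in two dimensions, and any nonempty open set $\mathcal O$ of quasimomenta on which that band is nondegenerate. The set $\mathcal O$ may be arbitrarily small. Fix one pulse that encloses a nonzero signed area,
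\begin{equation}
\int\bm\rho\times\dot{\bm\rho}\,dt\neq0.
\label{eq:area}
\end{equation}
For the circular pulse (\ref{eq:pulse}) the integral is $\omega\int\chi^2dt$, so every nonzero frequency and envelope is allowed.

\emph{Separability criterion.} The following four statements are equivalent.
\begin{enumerate}
\item[(i)] $V$ is separable.
\item[(ii)] $\mathcal B(\bm k,t)=0$ for all $\bm k\in\mathcal O$, all times, all pulses and all amplitudes.
\item[(iii)] For the one fixed pulse, $\mathcal B^{(1)}(\bm k,t)=0$ for all $\bm k\in\mathcal O$ and all times.
\item[(iv)] $\mathcal B_1(\bm k,\omega)=0$ on some nonempty open set of nonresonant pairs $(\bm k,\omega)$ with $\bm k\in\mathcal O$.
\end{enumerate}

Section~\ref{sec:separable} shows that (i) implies (ii). Statement (ii) contains (iii), and by Eq.~(\ref{eq:Bpulse}) it forces $\bm C=0$, which gives (iv). Appendix~\ref{app:proof} proves that each of (iii) and (iv) implies (i).

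There is thus no intermediate class of lattices in which the curvature starts to oscillate only at a higher order, or only in some bands. In a nonseparable lattice $\mathcal B_1$ is real analytic on the nonresonant set and vanishes on no open subset of it, so it is nonzero for almost every $(\bm k,\omega)$. Moreover, the frequencies at which it vanishes throughout $\mathcal O$ form at most a discrete set. This is because $\bm C(\bm k_0,z)\cdot\bm e_+$ is a nonzero meromorphic function of $z$ for some $\bm k_0\in\mathcal O$.

The conclusion also reaches finite amplitudes. An optical potential made by finitely many plane waves is a trigonometric polynomial. For a fixed pulse, the Dyson series for $u_{\bm k}(t)$ and its first $\bm k$ derivatives then converges for all complex $r_0$, so $\mathcal B(\bm k,t)$ is real analytic in $r_0$. If the lattice is nonseparable and Eq.~(\ref{eq:area}) holds, there is a pair $(\bm k,t)$ at which $\mathcal B(\bm k,t)\neq\mathcal B^{(0)}(\bm k)$ for all amplitudes outside a discrete set.

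The mechanism is visible near a resonance with a nondegenerate band $n$. Write $\Delta_n=E_n-E$ and $\bm d_n=\langle u_{n\bm k}|\nabla V|u_{0\bm k}\rangle$. The most singular term of Eq.~(\ref{eq:B1}) at $\omega=\Delta_n$ is
\begin{equation}
\mathcal B_1\simeq-\frac{(\nabla_{\bm k}\Delta_n\times\bm d_n^{\,*})(\bm d_n\cdot\bm e_+)}{\omega^2(\Delta_n-\omega)^2}.
\label{eq:res}
\end{equation}
It measures the misalignment between the transition matrix element and the difference of the two group velocities. For the $s$--$p_x$ transition of a separable lattice, both vectors point along $x$. The proof shows that the double and simple poles of all transitions can cancel only in the separable case.

The criterion has a counterpart in any dimension $d\geq3$. For the lowest band near $\bm k=\bm0$, the first-order change of all components of the curvature vanishes for all pulses if and only if $V$ is a sum of one dimensional potentials along mutually perpendicular axes. The product argument gives one direction, and the other is proved at the end of Appendix~\ref{app:proof}.

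\section{time screw symmetry}
\label{sec:screw}

Suppose that $V$ is invariant under the rotation $\mathcal R$ by $2\pi/n$, with $n=3$, $4$ or $6$. Under steady shaking with period $T$, the system is invariant under $\mathcal R$ combined with a time translation by $T/n$. Equations~(\ref{eq:Phi}) and (\ref{eq:C}) give $\bm C(\mathcal R\bm k,z)=\mathcal R\bm C(\bm k,z)$, and $\mathcal R^{-1}\bm e_+=e^{2\pi i/n}\bm e_+$. Hence
\begin{equation}
\mathcal B_1(\mathcal R\bm k,\omega)=e^{2\pi i/n}\mathcal B_1(\bm k,\omega).
\label{eq:shift}
\end{equation}
This is the phase shift of Ref.~\cite{ChenLiu}, whose extension to $n$-fold axes was anticipated there. It implies that the phase of $\mathcal B_1$ has winding number $1$ modulo $n$ on any $\mathcal R$-invariant simple loop around $\bm k=\bm0$ on which $\mathcal B_1$ is defined and nonzero.

The criterion decides when Eq.~(\ref{eq:shift}) has a nonzero solution in the actual lattice. A set of nonzero vectors on two perpendicular lines cannot be invariant under a rotation by $2\pi/3$. Therefore \emph{every nonconstant potential with a three- or sixfold axis has a nonzero first harmonic obeying Eq.~(\ref{eq:shift})}, for almost every $(\bm k,\omega)$ and in each nondegenerate band. This includes triangular, honeycomb and kagome lattices of any depth. With a fourfold axis, the only exceptions are the potentials $W(x)+W(y)$ with $W$ even.

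For shallow lattices the amplitude can be written explicitly. Let $V$ have the point group $C_{4v}$ or $C_{6v}$, and let $\varepsilon_{\bf G}={\bf G}^2/2\neq\omega$. Appendix~\ref{app:shallow} shows that the curvature of the lowest band first appears at third order in $V$. At this order and to first order in $\bm k$,
\begin{eqnarray}
\mathcal B^{(1)}(\bm k,t)&=&S\,\bm k\times\bm\rho(t),\label{eq:slope}\\
S&=&\frac12\sum_{{\bf G},{\bf G}'}N_{{\bf GG}'}({\bf G}\times{\bf G}')^2M(\varepsilon_{\bf G},\varepsilon_{{\bf G}'}),\nonumber
\end{eqnarray}
where $N_{{\bf GG}'}=V_{\bf G}V_{{\bf G}-{\bf G}'}V_{{\bf G}'}$, the sum is over nonparallel pairs, and
\begin{eqnarray}
M(\varepsilon,\varepsilon')&=&\sum_\pm\frac{(2\varepsilon\pm\omega)(2\varepsilon'\pm\omega)}{\varepsilon^2\varepsilon'^2(\varepsilon\pm\omega)^2(\varepsilon'\pm\omega)^2}\nonumber\\
&&-\,\frac{8}{\varepsilon\varepsilon'^3(\varepsilon^2-\omega^2)}.
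\label{eq:M}
\end{eqnarray}
The curvature is a dipole pattern that rotates with the lattice displacement, and $\mathcal B_1=iS(k_x+ik_y)/2$ has a unit vortex. As it must, $M$ vanishes at $\omega=0$, where the displacement is a rigid translation.

The triangular and honeycomb lattices are $V=2w\sum_{i=1}^3\cos({\bf G}_i\cdot\bm r)$ with $w<0$ and $w>0$, respectively, where $\sum_i{\bf G}_i=\bm0$ and ${\bf G}_i^2=2\varepsilon$. Twelve ordered pairs contribute, each with $({\bf G}\times{\bf G}')^2=3\varepsilon^2$, so
\begin{equation}
S=\frac{18w^3}{\varepsilon^2}\left[\sum_\pm\frac{(2\varepsilon\pm\omega)^2}{(\varepsilon\pm\omega)^4}-\frac{8}{\varepsilon^2-\omega^2}\right].
\end{equation}
The bracket is positive at every nonresonant frequency. This is evident for $\omega>\varepsilon$. For $0<\omega<\varepsilon$ the sum is at least $2(4\varepsilon^2-\omega^2)/(\varepsilon^2-\omega^2)^2$, which exceeds the last term.

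For the square lattice, add to $-U(\cos qx+\cos qy)$ the interference term $-U'\cos qx\cos qy$ and shake it together with the rest. There are three classes of eight ordered pairs. With $\varepsilon=q^2/2$ they give
\begin{equation}
S=-U^2U'\varepsilon^2\big[M(\varepsilon,\varepsilon)+M(\varepsilon,2\varepsilon)+M(2\varepsilon,\varepsilon)\big].
\end{equation}
The bracket is a rational function of $\omega$ with a fourth-order pole at $\omega=\varepsilon$, so it has finitely many zeros. The effect sought in Ref.~\cite{ChenLiu} is thus switched on linearly by $U'$.

\section{summary and outlook}
\label{sec:sum}

We have shown that circular shaking produces a dynamical Berry curvature exactly when the lattice potential is not separable along perpendicular axes. A separable lattice has no curvature at any order, while every other lattice responds at first order. The time screw symmetry then fixes the phase pattern of this response. In the comoving frame, Eq.~(\ref{eq:H}) describes a static crystal in a uniform vector potential. The criterion therefore also applies to independent spinless particles in circularly polarized light, at fixed canonical momentum.

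Three questions remain open. For steady shaking we have not excluded a discrete set of exceptional frequencies, although pulses have no such exceptions. Linear shaking encloses no area and is not covered by statement (iii). Finally, we have not characterized the lattices in which the time-averaged curvature changes at second order in the amplitude. Interactions break the separability of the square lattice~\cite{Clark18}, and it would be interesting to compute the curvature that they induce.

\appendix

\section{Proof of the separability criterion}
\label{app:proof}

Assume (iii) or (iv). By Eqs.~(\ref{eq:Bpulse}) and (\ref{eq:B1}) and meromorphy in $z$,
\begin{equation}
\bm C(\bm k,z)\cdot\bm e(z)=0
\label{eq:contract}
\end{equation}
for all $z$ and for $\bm k$ in a real open set. Here $\bm e$ is an entire function, equal to $\tilde{\bm\rho}$ in case (iii) and to $\bm e_+$ in case (iv). In both cases $\bm e(z)$ and $\bm e(z)^*$ are linearly independent on some real interval $I$. For the pulse this follows from Eq.~(\ref{eq:area}) and Parseval's identity,
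\begin{equation}
\int\bm\rho\times\dot{\bm\rho}\,dt=\frac{1}{2\pi i}\int_{-\infty}^\infty z\,\tilde{\bm\rho}^*\times\tilde{\bm\rho}\,dz.
\end{equation}
A constant potential is separable, so we take $V$ nonconstant.

\subsection{Continuation to the bottom of the spectrum}

For complex $\bm k$, the operators $\hat H_{\bm k}$ form a holomorphic family with compact resolvent~\cite{Kato,Kuchment16}. Call $(\bm k,E)$ \emph{simple} if $E$ is an algebraically simple eigenvalue of $\hat H_{\bm k}$. Near a simple point, $E$ and its Riesz projector $\hat P$ are holomorphic in $\bm k$. Equation~(\ref{eq:Phi}) then defines $\Phi_{ab}$ as a function that is holomorphic in $(\bm k,z)$ whenever $E\pm z$ avoid the spectrum, and meromorphic in $z$ at fixed $\bm k$.

An identity such as Eq.~(\ref{eq:contract}) persists along any compact path of simple points. To see this, note that for bounded $\bm k$ the eigenvalues $\mu$ lie in a parabolic region $|\text{Im}\,\mu|\leq\text{const}\times(1+|\text{Re}\,\mu|)^{1/2}$. For $z$ in a small disk far up the imaginary axis, $E\pm z$ therefore avoid the spectrum along the whole path. The identity theorem in $\bm k$ applies for these $z$, and meromorphy extends the result to all $z$.

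We use the following theorem of Kn\"orrer and Trubowitz~\cite{KT90}, which is also reviewed in Ref.~\cite{Kuchment16}. For a real periodic potential in two dimensions, any two irreducible components of the Bloch variety $\{(\bm k,E)\in\mathbb C^3:E\in\text{spec}\,\hat H_{\bm k}\}$ differ by a reciprocal lattice translation of $\bm k$. The points that are not simple form an analytic subset, given locally by the common zeros of a characteristic polynomial and its derivative. In the component containing our band, the simple points are thus the complement of a proper analytic subset, and they are connected. This component contains a translate of the simple point $(\bm0,E_\text{min})$ at the bottom of the spectrum. Since $\Phi_{ab}$ is invariant under reciprocal lattice translations, Eq.~(\ref{eq:contract}) holds for the lowest band near $\bm k=\bm0$. The cited theorem is not needed if $\mathcal O$ already belongs to this part of the lowest band.

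Complex conjugation maps $\hat H_{\bm k}$ to $\hat H_{-\bm k}$ for real $\bm k$. Hence $\bm C(-\bm k,z)=-\bm C(\bm k,z)^*$ for real $\bm k$ near $\bm0$ and real nonresonant $z$. Equation~(\ref{eq:contract}) at $\bm k$ and $-\bm k$ gives $\bm C\cdot\bm e=\bm C\cdot\bm e^*=0$. For $z\in I$ this forces $\bm C=0$, and by analyticity
\begin{equation}
\partial_{k_x}\Phi_{yb}=\partial_{k_y}\Phi_{xb},\qquad b=x,y,
\label{eq:curlfree}
\end{equation}
for all $z$. This condition is invariant under rotations of the axes.

\subsection{Large imaginary quasimomentum}

Choose the $x$ axis along a vector ${\bf G}\neq\bm0$ with $V_{\bf G}\neq0$. The $y$ axis then contains a shortest lattice vector, of length $\ell$, and the reciprocal lattice splits into rows $G_y=g\in(2\pi/\ell)\mathbb Z$. In row $g$ we have $G_x\in q_g+(2\pi/L)\mathbb Z$, where $2\pi/L$ is the spacing in a row and $q_0=0$. Write
\begin{equation}
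V(\bm r)=W(x)+\sum_{g\neq0}f_g(x)e^{igy}.
\end{equation}
The directional potential $W$ is real, $L$-periodic and nonconstant. It suffices to prove that every $f_g$ is constant.

Let $\hat\Pi_g$ project on row $g$. After removing the factor $e^{igy}$, this row consists of the functions with $\psi(x+L)=e^{iq_gL}\psi(x)$. On it define
\begin{equation}
\hat h_g(k)=\tfrac12(\hat p_x+k)^2+W(x).
\end{equation}
Put $\bm k=(k,i\kappa+\eta)$ with $\kappa>0$. For any row $\gamma$, the operator $\hat K_\gamma=\hat H_{\bm k}-k_y^2/2-i\kappa\gamma$ is
\begin{equation}
\hat K_\gamma=\bigoplus_g\Big[\hat h_g(k)+\frac{g^2}{2}+g\eta+i\kappa(g-\gamma)\Big]+V-W.
\end{equation}
We claim that, as $\kappa\to\infty$,
\begin{equation}
(\hat K_\gamma-\mu)^{-1}\to\hat\Pi_\gamma\Big[\hat h_\gamma(k)+\frac{\gamma^2}{2}+\gamma\eta-\mu\Big]^{-1}\hat\Pi_\gamma
\label{eq:limit}
\end{equation}
in operator norm, uniformly on compact sets of complex $(k,\eta,\mu)$ on which the right side exists.

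On a plane wave with $G_y\neq\gamma$, the part of $\hat K_\gamma-\mu$ without the potential is multiplication by
\begin{equation}
\sigma=\tfrac12(G_x+k)^2+\tfrac12G_y^2+G_y\eta+i\kappa(G_y-\gamma)-\mu.
\end{equation}
If ${\bf G}^2\geq\kappa$, then $\text{Re}\,\sigma\geq\kappa/4$ for large $\kappa$. Otherwise $|\text{Im}\,\sigma|\geq2\pi\kappa/\ell-O(\kappa^{1/2})$. In both cases $1/|\sigma|=O(1/\kappa)$. As $V$ is bounded, a Neumann series shows that the block of $\hat K_\gamma-\mu$ outside row $\gamma$ has an inverse of norm $O(1/\kappa)$. The off-diagonal blocks are bounded independently of $\kappa$, and $\hat\Pi_\gamma(V-W)\hat\Pi_\gamma=0$. Block inversion proves Eq.~(\ref{eq:limit}).

Let $\lambda(k)$ be the lowest eigenvalue of $\hat h_0(k)$, which is simple and holomorphic near $k=0$. For real $k$ let $\phi$ be its normalized eigenfunction. Integrate Eq.~(\ref{eq:limit}) with $\gamma=0$ over a small circle around $\lambda(0)$. For large $\kappa$, and for $(k,\eta)$ in a fixed complex neighborhood of the origin, $\hat K_0$ has exactly one eigenvalue $\lambda_\kappa(k,\eta)$ inside the circle, and it is simple. It converges uniformly to $\lambda(k)$, and its Riesz projector converges in norm to that of $\lambda(k)$.

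This eigenvalue is the continuation of the lowest band. At $k=\eta=0$ we have $\hat K_0=-\frac12\nabla^2+\kappa\partial_y+V$. By the Krein-Rutman theory for real elliptic operators on a torus~\cite{Pinsky,KP01}, this operator has a principal eigenvalue for every real $\kappa$. That eigenvalue is real, algebraically simple and analytic in $\kappa$. It has a positive eigenfunction, and no eigenvalue has a smaller real part. It thus supplies a path of simple points starting from $(\bm0,E_\text{min})$.

Integrating the eigenvalue equation over a cell shows that the principal eigenvalue is at least $\min V$. It is also at most $\text{Re}\,\lambda_\kappa(0,0)$. For large $\kappa$, Eq.~(\ref{eq:limit}) excludes spectrum on the real segment between $\min V$ and the circle. The principal eigenvalue therefore equals $\lambda_\kappa(0,0)$, and Eq.~(\ref{eq:curlfree}) holds on the branch $E=k_y^2/2+\lambda_\kappa$.

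\subsection{Poles of the limiting response}

Fix a row $\gamma\neq0$, abbreviate $f=f_\gamma$, and choose the frequency $z=i\kappa\gamma+\zeta$. Then
\begin{equation}
\hat R(\pm z)=(\hat K_{\pm\gamma}-\lambda_\kappa\mp\zeta)^{-1}.
\end{equation}
By Eq.~(\ref{eq:limit}), $\Phi_{ab}$ converges locally uniformly, away from the poles of the limit, to a holomorphic function $\Psi_{ab}(k,\eta,\zeta)$. Derivatives converge as well. Differentiating with respect to $k_y$ at fixed $z$ is the same as differentiating with respect to $\eta$ at fixed $\zeta$. Equation~(\ref{eq:curlfree}) thus becomes
\begin{equation}
\partial_k\Psi_{yb}=\partial_\eta\Psi_{xb}.
\label{eq:reduced}
\end{equation}

Take $k$ real, in a short interval $J$ of small positive numbers on which $(k+q_\gamma)L\notin\pi\mathbb Z$. The eigenvalues $\lambda_j(k)$ of $\hat h_\gamma(k)$ are then simple and analytic on $J$. Let $\phi_j$ be the orthonormal eigenfunctions and $\delta_j=\lambda_j-\lambda$. We have $\hat\Pi_\gamma(\partial_aV)\phi=ie^{i\gamma y}f^{(a)}\phi$, with $f^{(x)}=-if'$ and $f^{(y)}=\gamma f$. Define
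\begin{equation}
w^j_{ab}(k)=\langle\phi_j|f^{(a)}\phi\rangle^*\langle\phi_j|f^{(b)}\phi\rangle.
\end{equation}
The term of Eq.~(\ref{eq:Phi}) containing $\hat R(z)$ contributes
\begin{equation}
-\sum_j\frac{w^j_{ab}(k)}{\delta_j(k)+\gamma^2/2+\gamma\eta-\zeta}
\label{eq:poles}
\end{equation}
to $\Psi_{ab}$. All eigenvalues of all $\hat h_g(k)$ are at least $\lambda(0)$, and we choose $J$ so that $\lambda(k)-\lambda(0)<\gamma^2/2$. At $\eta=0$ the poles of Eq.~(\ref{eq:poles}) then lie at $\zeta>0$. For the same reason, the poles of the term containing $\hat R(-z)$ lie at $\zeta<0$. The remaining term is independent of $\zeta$.

The principal parts of Eq.~(\ref{eq:reduced}) can therefore be compared at each pole of Eq.~(\ref{eq:poles}) separately. The simple and double poles give
\begin{equation}
\partial_kw^j_{yb}=0,\qquad w^j_{yb}\,\partial_k\delta_j=\gamma\,w^j_{xb}.
\end{equation}
In particular, $w^j_{yy}$ and $w^j_{xy}=(w^j_{yx})^*$ are constant on $J$. If $\langle\phi_j|f\phi\rangle$ is not identically zero on $J$, then $w^j_{yy}\neq0$ and $\partial_k\delta_j=\gamma w^j_{xy}/w^j_{yy}$ is constant. For every such $j$ there are real constants $c_0$ and $c_1$ with
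\begin{equation}
\lambda_j(k)=\lambda(k)+c_0+c_1k.
\label{eq:affine}
\end{equation}

\subsection{Rigidity of the Hill operator}

We show that Eq.~(\ref{eq:affine}) can hold only if $\phi_j$ is $\phi$ itself. By Rellich's theorem~\cite{Kato}, $\lambda$ and $\lambda_j$ extend to real analytic eigenvalue branches on the whole real $k$ axis. Equation~(\ref{eq:affine}) then holds for all real $k$.

Borg's theorem states that a real periodic potential in one dimension with no spectral gap above the bottom of its spectrum is constant~\cite{Borg46}. So $W$ has an open gap. The continuous branch $\lambda(k)$ cannot cross this gap and is bounded. Since $\lambda_j$ is bounded below, $c_1=0$.

Let $D(\mu)$ be the Hill discriminant of $\hat p_x^2/2+W$ over the period $L$. It is an entire function that tends to $+\infty$ as $\mu\to-\infty$~\cite{Magnus}, and
\begin{eqnarray}
D\big(\lambda(k)\big)&=&2\cos kL,\nonumber\\
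D\big(\lambda(k)+c_0\big)&=&2\cos(k+q_\gamma)L.
\end{eqnarray}
Differentiate the second equation at $k=0$, where $\lambda'(0)=0$. This gives $\sin q_\gamma L=0$, so the two right sides agree up to the sign $\cos q_\gamma L=\pm1$. As $\lambda(k)$ is nonconstant, $D(\mu+c_0)=\pm D(\mu)$ for all $\mu$. If $c_0\neq0$, then $|D|$ is periodic and hence bounded on the real axis, which is impossible. Thus $c_0=0$, the sign is positive, and $q_\gamma L\in2\pi\mathbb Z$. It follows that $\hat h_\gamma=\hat h_0$ and $\lambda_j=\lambda$, so $\phi_j=\phi$ up to a phase.

By completeness of the $\phi_j$, the function $f\phi$ is a multiple of $\phi$, possibly zero. As a nonzero solution of a second-order linear differential equation, $\phi$ has only isolated zeros. Hence $f=f_\gamma$ is constant. The row $\gamma\neq0$ was arbitrary, so $V=W(x)+\sum_{g\neq0}f_ge^{igy}$ is separable. This completes the proof in two dimensions.

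\subsection{Higher dimensions}

Let $d\geq3$, and suppose that the first-order curvature of the lowest band vanishes near $\bm k=\bm0$ for all pulses. Then $\partial_{k_c}\Phi_{ab}=\partial_{k_a}\Phi_{cb}$ for all indices. Take two nonparallel vectors ${\bf G},{\bf G}'$ with $V_{\bf G}V_{{\bf G}'}\neq0$, and choose the $y$ axis along a lattice vector perpendicular to both.

The proof of Eq.~(\ref{eq:limit}) and the identification of the principal eigenvalue are unchanged when $x$ has $d-1$ components. Use them with $\gamma=0$ and $z$ fixed. For $a,b$ perpendicular to $y$, $\Phi_{ab}$ converges locally uniformly to the response function of the average $W$ of $V$ along $y$. So $W$ satisfies the same condition in dimension $d-1$, and it retains the coefficients $V_{\bf G}$ and $V_{{\bf G}'}$.

Repeating this step, we reach two dimensions, where the criterion gives ${\bf G}\cdot{\bf G}'=0$. Any two Fourier modes of $V$ are therefore parallel or perpendicular. This is the required decomposition.

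\section{Shallow lattice expansion}
\label{app:shallow}

Let the coefficients $V_{\bf G}$ be real with $V_{\bm0}=0$, and let $\bm k$ be near $\bm0$. Write $u_{\bm k}\propto1+\sum_{{\bf G}\neq\bm0}c_{\bf G}(t)e^{i{\bf G}\cdot\bm r}$. We abbreviate
\begin{equation}
\varepsilon=\bm k\cdot{\bf G}+{\bf G}^2/2,\qquad s={\bf G}\cdot\bm e_+,
\end{equation}
and use primes for the same quantities built from ${\bf G}'$. To first order in $r_0$, the shaken potential has the coefficients $V_{\bf G}(t)=V_{\bf G}(1-ir_0{\bf G}\cdot\bm\rho)$. Through second order in $V$,
\begin{equation}
i\dot c_{\bf G}=\varepsilon c_{\bf G}+V_{\bf G}(t)+\sum_{{\bf G}'\neq\bm0}V_{{\bf G}-{\bf G}'}(t)c_{{\bf G}'}.
\end{equation}
The periodic solutions at first and second order in $V$ are
\begin{eqnarray}
c^{[1]}_{\bf G}&=&-V_{\bf G}\Big[\frac1\varepsilon-\frac{ir_0s\,e^{-i\omega t}}{\varepsilon-\omega}+\cdots\Big],\\
c^{[2]}_{\bf G}&=&\sum_{{\bf G}'\neq\bm0}\frac{V_{{\bf G}-{\bf G}'}V_{{\bf G}'}}{\varepsilon'}\nonumber\\
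&&\times\Big[\frac1\varepsilon-\frac{ir_0e^{-i\omega t}}{\varepsilon-\omega}\Big(s+\frac{\omega s'}{\varepsilon'-\omega}\Big)+\cdots\Big].
\end{eqnarray}
The dots stand for the preceding term with $(\omega,s,s')\to(-\omega,s^*,s'^*)$.

The mean velocity is $\bm v=\bm k+\sum_{\bf G}{\bf G}|c_{\bf G}|^2+O(V^4)$. Its second-order part has no curl, since $|c^{[1]}_{\bf G}|^2$ depends on $\bm k$ only through $\bm k\cdot{\bf G}$. At third order, the coefficient of $r_0e^{-i\omega t}$ in $2\sum_{\bf G}{\bf G}\,\text{Re}\,(c_{\bf G}^{[1]*}c^{[2]}_{\bf G})$ is
\begin{equation}
i\omega\sum_{{\bf G},{\bf G}'}N_{{\bf GG}'}\,{\bf G}\,(sX+s'Y),
\end{equation}
where
\begin{equation}
X=\frac{4}{\varepsilon\varepsilon'(\varepsilon^2-\omega^2)},\quad
Y=\sum_\pm\frac{1}{\varepsilon\varepsilon'(\varepsilon\pm\omega)(\varepsilon'\pm\omega)}.
\end{equation}
We use $\partial_t\mathcal B=\nabla_{\bm k}\times\bm v$ together with $\nabla_{\bm k}\varepsilon={\bf G}$ and $\nabla_{\bm k}\varepsilon'={\bf G}'$. At third order in $V$ this gives
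\begin{equation}
\mathcal B_1=\sum_{{\bf G},{\bf G}'}N_{{\bf GG}'}({\bf G}\times{\bf G}')\big(s\,\partial_{\varepsilon'}X+s'\partial_{\varepsilon'}Y\big).
\label{eq:third}
\end{equation}

Finally, expand Eq.~(\ref{eq:third}) in $\bm k$ and average over the point group $C_{4v}$ or $C_{6v}$. The constant term vanishes by rotational symmetry. In the linear term, for $\bm a,\bm b\in\{{\bf G},{\bf G}'\}$, the average replaces
\begin{equation}
({\bf G}\times{\bf G}')(\bm a\cdot\bm e_+)(\bm b\cdot\bm k)\to\tfrac12({\bf G}\times{\bf G}')(\bm a\times\bm b)(\bm e_+\times\bm k),
\end{equation}
because the mirrors remove the part proportional to $\bm a\cdot\bm b$. Only the terms with $\bm a\neq\bm b$ survive. They give $\mathcal B_1=S\,\bm k\times\bm e_+$, with $S$ as in Eq.~(\ref{eq:slope}) and $M=\partial_\varepsilon\partial_{\varepsilon'}Y-\partial_{\varepsilon'}^2X$ evaluated at $\bm k=\bm0$. Carrying out the derivatives yields Eq.~(\ref{eq:M}).

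\end{document}
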